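\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}

\newcommand{\lordop}{\operatorname{ord}_{\ell}}
\newcommand{\lord}[1]{\lordop(#1)}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\rest}{\mathbin{\restriction}}
\DeclareMathOperator{\cf}{cf}

\title{Short Proofs for Left-Separating Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a left-separated space $X$, let $\lord X$ be the least order type of a
well-ordering of $X$ all of whose initial segments are closed.
We give a short, self-contained proof of the result of Soukup and Stanley
that, for every $\alpha<\kappa^+$, the value $\lord X=\kappa\cdot\alpha$ is
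attained by
\begin{enumerate}[(1)]
\item a first countable, scattered $T_2$ space, if $\kappa$ is regular and
uncountable;
\item a 0-dimensional space, if $\kappa>\omega_1$ is regular and has a
non-reflecting stationary subset;
\item a locally compact, locally countable, 0-dimensional space, if
$\kappa=\beth_{\beta+1}$ with $\beta=0$ or $\cf(\beta)=\omega$.
\end{enumerate}
No strong coloring theorem is used. The same arguments give (2) for
$\kappa=\omega_1$ in ZFC, which answers a question of those authors, and
(3) for every infinite $\kappa$ with $\kappa^\omega=\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Left-separated spaces go back to Hajnal and Juh\'asz \cite{HJ}.
Call a well-ordering of a space $X$ {\em left-separating} if its initial
segments are closed. Equivalently, every point has a neighborhood which
contains none of its predecessors. If such a well-ordering exists, then $X$
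is {\em left-separated}, and $\lord X$ denotes the least order type of one.

Soukup and Stanley \cite{SS} studied the following question.
\begin{enumerate}[\quad]
\item[] {\em Which ordinals below $\kappa^+$ have the form $\lord X$ for a
Hausdorff, or a regular, space $X$ of cardinality $\kappa$?}
\end{enumerate}
Their main result comes in three parts, \cite[Theorems 1.1--1.3]{SS}, and we
prove all three in Section~\ref{sc:values}. (Their results on unions and on
c.c.c.\ extensions are separate from these and are not discussed here.)
The first part concerns Hausdorff spaces.

\begin{theorem}\label{tm:T2}
Let $\kappa=\cf(\kappa)>\omega$ and $\alpha<\kappa^+$. Then
$\lord Y=\kappa\cdot\alpha$ for some first countable, scattered $T_2$
space~$Y$.
\end{theorem}

The second part appears in \cite{SS} with the additional hypothesis
$\kappa>\omega_1$.

\begin{theorem}\label{tm:zero}
Let $\kappa=\cf(\kappa)>\omega$ have a non-reflecting stationary subset, and
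let $\alpha<\kappa^+$. Then $\lord Y=\kappa\cdot\alpha$ for some scattered,
0-dimensional space $Y$.
\end{theorem}

This applies to $\kappa=\lambda^+$ for every regular $\lambda\ge\omega$,
because the ordinals of cofinality $\lambda$ form a non-reflecting stationary
subset of $\lambda^+$.

The third part is stated in \cite{SS} for $\kappa=\beth_{\beta+1}$ with
$\beta=0$ or $\cf(\beta)=\omega$. These cardinals, regular or not, satisfy
$\kappa^\omega=\kappa$, and nothing more is needed.

\begin{theorem}\label{tm:lc}
Let $\kappa=\kappa^\omega$ be an infinite cardinal and $\alpha<\kappa^+$.
Then $\lord Y=\kappa\cdot\alpha$ for some locally compact, locally countable,
0-dimensional space $Y$.
\end{theorem}

The proofs in \cite{SS} go through a theorem on spaces partitioned along a
well-founded poset, with two different arguments for the lower bound.
The second part rests on Rinot's theorem \cite{Ri} that
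$Pr_1(\kappa,\kappa,\kappa,\omega)$ holds if the regular cardinal
$\kappa>\omega_1$ has a non-reflecting stationary subset; it then passes
through an HFD-type space and a $\Delta$-system argument. The third part uses
a well-founded tree and a transfinite chain of topologies, built with
bookkeeping in the manner of van Douwen \cite{vD}.

In all these arguments one has to control the closure of {\em every} subset
of size $\kappa$ of a piece of the partition. Our simplification is to control
only the ``large'' subsets, with a notion of largeness chosen to suit the
space. One short lemma then gives all three lower bounds. For
Theorem~\ref{tm:zero} the points are pairs of ordinals, and large means
positive for the Fubini square of the bounded ideal. This replaces Rinot's
theorem by the elementary Lemma~\ref{lm:walk}. For Theorem~\ref{tm:lc}
large means somewhere dense, and the Baire category theorem replaces the
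bookkeeping.

Several ingredients are taken from \cite{SS}: the division into levels, the
function $\rho$ and the final dichotomy in Lemma~\ref{lm:main}, the space used
for Theorem~\ref{tm:T2}, and the general shape of the neighborhoods in the
other two spaces. Lemma~\ref{lm:walk} is a basic property of Todor\v cevi\'c's
walks on ordinals \cite{To87}; for the use of walks in coloring triples see
\cite{To94,FR}. Letting a sequence code the points which converge to it, as we
do for Theorem~\ref{tm:lc}, is the idea of the simplest of Shelah's black boxes
\cite{Sh}.

In \cite[Problem 1.4]{SS} it is asked whether ZFC provides 0-dimensional
examples for every uncountable $\kappa$, in particular for $\omega_1$ and
$\aleph_\omega$. (We read the bound $\alpha<\kappa$ printed there as
$\alpha<\kappa^+$.) Theorem~\ref{tm:zero} gives a positive answer for
$\omega_1$. For $\aleph_\omega$ the answer is negative when $\aleph_\omega$ is
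a strong limit. Indeed, a left-separated $T_2$ space of size $\aleph_\omega$
is then the union of closed sets $F_0\subs F_1\subs\cdots$ of smaller size,
and listing $F_0,F_1\setm F_0,\dots$ in turn, each in a left-separating order,
gives type $\aleph_\omega$. Our methods leave the following case open.

\begin{problem}
Does the conclusion of Theorem~\ref{tm:zero} hold in ZFC for every regular
uncountable $\kappa$?
\end{problem}

\noindent{\bf Notation.}
Sums and products of ordinals are ordinal operations. A 0-dimensional space is
a $T_2$ space with a base of clopen sets. A stationary set $S\subs\kappa$ is
{\em non-reflecting} if $S\cap\sigma$ is non-stationary in $\sigma$ for each
$\sigma<\kappa$ of uncountable cofinality. Given a partition
$\{X_\xi:\xi\le\alpha\}$ of $X$, we call $X_\xi$ the $\xi$th {\em level}, write
$\ell(x)=\xi$ for $x\in X_\xi$, and put $X_{>\xi}=\{x\in X:\ell(x)>\xi\}$.

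We use without proof only textbook facts: Fodor's lemma, K\"onig's inequality,
the Baire category theorem, and Solovay's theorem that a stationary subset of a
regular uncountable $\kappa$ splits into $\kappa$ stationary sets.

\section{Realizing the values of $\lordop$}\label{sc:values}

All three theorems will be obtained from the next lemma.

\begin{lemma}\label{lm:main}
Let $\kappa$ be an infinite cardinal, and let the space $X$ be partitioned
into levels $X_\xi$, $\xi\le\alpha$, of size $\kappa$. Suppose that certain
subsets of the levels are called {\em large}, and that
\begin{enumerate}[(L1)]
\item each $x\in X_\xi$ has a neighborhood contained in $\{x\}\cup X_{>\xi}$;
\item each level is large, and a large set remains large when fewer than
$\kappa$ points are removed;
\item if $\prec$ is a left-separating well-ordering of $X$,
$\xi<\eta\le\alpha$, and $B\subs X_\eta$ is large, then
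$\{x\in X_\xi:x\prec y\}$ is large for some $y\in B$.
\end{enumerate}
Then $\lord Y=\kappa\cdot\alpha$ for some closed subspace $Y$ of $X$.
\end{lemma}

\begin{proof}
Let $\prec$ be any left-separating well-ordering of $X$. For $\eta\le\alpha$
let $\rho(\eta)$ be the length of the shortest initial segment (possibly $X$
itself) whose intersection with $X_\eta$ is large. By (L2), $\rho(\eta)$
exists and has the form $\kappa\cdot\beta$. By (L3), applied to that
intersection, $\rho(\xi)<\rho(\eta)$ for $\xi<\eta$. So the order type of
$\prec$ is at least $\rho(\alpha)\ge\kappa\cdot\alpha$.

By (L1), the set $X'=X\setm X_\alpha$ is closed, the points of $X_\alpha$ are
isolated, and listing the levels of $X'$ in turn, each in type $\kappa$, shows
that $\lord{X'}\le\kappa\cdot\alpha$. If equality holds, take $Y=X'$.
Otherwise $\lord X\le\lord{X'}+\kappa\le\kappa\cdot\alpha$, and we take $Y=X$.
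\end{proof}

The topological properties listed in our theorems pass to closed subspaces.
So in each case it suffices to find a space with those properties which
satisfies (L1)--(L3).

\begin{proof}[Proof of Theorem \ref{tm:T2}]
Split $X=\{x<\kappa:\cf(x)=\omega\}$ into stationary sets $X_\xi$,
$\xi\le\alpha$. As basic open neighborhoods of $x\in X_\xi$ take the sets
\[
U_\gamma(x)=\{x\}\cup\bigl((\gamma,x)\cap X_{>\xi}\bigr),\qquad\gamma<x.
\]
This topology is first countable and refines the one inherited from the
ordinal space $\kappa$, so it is scattered and $T_2$. Call a subset of a level
large if it has size $\kappa$. Then (L1) and (L2) hold.

Let $\prec$, $\xi$, $\eta$ and $B$ be as in (L3). For $x\in X_\xi$ choose
$\gamma_x<x$ such that $U_{\gamma_x}(x)$ contains no $\prec$-predecessor of
$x$. By Fodor's lemma, $\gamma_x$ has a constant value $\gamma$ on a stationary
set $A\subs X_\xi$. Take $y\in B$ with $y>\gamma$. For each of the $\kappa$
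many $x\in A$ with $x>y$ we have $y\in U_\gamma(x)$, and hence $x\prec y$.
\end{proof}

For Theorem~\ref{tm:zero} we use the point at which the walks from an ordinal
$\sigma$ to two smaller ordinals part.

\begin{lemma}\label{lm:walk}
Let $\kappa=\cf(\kappa)>\omega$, and let $S\subs\kappa$ be a non-reflecting
stationary set of limit ordinals. There are ordinals $w(a,b,\sigma)<\kappa$,
for $a<b<\sigma<\kappa$, such that for every $\delta\in S$:
\begin{enumerate}[(W1)]
\item if $a<\delta$, then $w(a,b,\delta)=\delta$ for all sufficiently large
$b<\delta$;
\item if $\delta\le\sigma<\kappa$, then there is $\gamma<\delta$ such that
$w(a,b,\sigma)=w(a,b,\delta)$ whenever $\gamma<a<b<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For limit $\sigma<\kappa$ choose a club $C_\sigma\subs\sigma$ disjoint from
$S$; if $\cf(\sigma)=\omega$, use a cofinal $\omega$-sequence of successor
ordinals. Put $C_{\tau+1}=\{\tau\}$. By recursion on $\sigma$ define
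\[
w(a,b,\sigma)=
\begin{cases}
\sigma&\text{if $C_\sigma\cap[a,b]\ne\emptyset$,}\\
w\bigl(a,b,\min(C_\sigma\setm b)\bigr)&\text{otherwise.}
\end{cases}
\]
In the second case $b<\min(C_\sigma\setm b)<\sigma$, so this makes sense.

(W1) holds because $C_\delta$ is cofinal in $\delta$. We prove (W2) by
induction on $\sigma$, the case $\sigma=\delta$ being trivial. If
$\sigma>\delta$, then $C_\sigma\cap\delta$ is bounded in $\delta$ by the choice
of $C_\sigma$. For $a<b<\delta$ above this bound we have
$w(a,b,\sigma)=w(a,b,\sigma')$, where $\sigma'=\min(C_\sigma\setm\delta)$.
As $\delta\le\sigma'<\sigma$, the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:zero}]
If $\kappa$ is strongly inaccessible, then $\kappa^\omega=\kappa$, and the
scattered space constructed independently for Theorem~\ref{tm:lc} below will
do.\footnote{The approach of \cite{SS} also needs a separate argument here.
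For such $\kappa$ the cube $2^\kappa$ has no dense subset of size less than
$\kappa$, so the $\kappa$-HFD$_w$ spaces used there do not exist.}
So assume that $\kappa\le2^\lambda$ for some infinite $\lambda<\kappa$. Fix $S$
and $w$ as in Lemma~\ref{lm:walk}. Let $X$ be the union of the levels
\[
X_\xi=\{(\xi,a,b):a<b<\kappa\},\qquad\xi\le\alpha,
\]
and call $h(\xi,a,b)=b$ the {\em height} of the point $(\xi,a,b)$.

Map $X$ injectively into the Cantor cube $2^\lambda$, and let $\mathcal W$
consist of the preimages of the clopen sets. Then $|\mathcal W|\le\lambda$, and
every subset of a finite set $Z\subs X$ has the form $W\cap Z$ with
$W\in\mathcal W$. Split $S$ into stationary sets $S_W$, $W\in\mathcal W$.
For $z\in X$ put
\[
U(z)=\{z\}\cup\Bigl\{(\eta,a,b)\in X_{>\ell(z)}:
b<h(z),\ w(a,b,h(z))\in\bigcup_{W\ni z}S_W\Bigr\}.
\]
Give $X$ the topology generated by the sets $U(z)$ and their complements.
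Then (L1) holds. If $x\ne z$ and $\ell(x)\le\ell(z)$, then $x\notin U(z)$, so
$X$ is 0-dimensional. It is scattered, because in any non-empty subspace a
point of least height is isolated.

For $B\subs X_\eta$ write $B_a=\{b:(\eta,a,b)\in B\}$. Call $B$ large if
\[
A(B)=\{a<\kappa:B_a\text{ is unbounded in }\kappa\}
\]
is unbounded in $\kappa$, and {\em small} otherwise. Each level is large and
singletons are small. Since $\kappa$ is regular, a union of fewer than $\kappa$
small subsets of a level is small. In particular (L2) holds.

\begin{claim}
If $B\subs X_\eta$ is large, then there is $\sigma<\kappa$ such that the
closure of $R=\{y\in B:h(y)<\sigma\}$ contains every $x\in X$ with
$\ell(x)<\eta$ and $h(x)\ge\sigma$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $E$ be the club of those $\delta<\kappa$ which are limit points of $A(B)$
and of every $B_a$ with $a\in A(B)\cap\delta$. Choose $\delta_W\in E\cap S_W$
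for each $W\in\mathcal W$, and let $\sigma=\sup_W\delta_W<\kappa$.

Suppose that $\ell(x)<\eta$, $h(x)\ge\sigma$, and $Z\subs X$ is finite. We must
find $y\in R$ such that
\begin{equation}\label{eq:same}
y\in U(z)\iff x\in U(z)\qquad\text{for all $z\in Z$.}
\end{equation}
Take $W\in\mathcal W$ with $W\cap Z=\{z\in Z:x\in U(z)\}$, and let
$\delta=\delta_W$. Choose first $a\in A(B)\cap\delta$ and then
$b\in B_a\cap\delta$ sufficiently large. By (W2) and (W1) we can arrange that,
for every $z\in Z$,
\[
h(z)<b\ \text{ if }h(z)<\delta,\qquad\quad
w(a,b,h(z))=\delta\ \text{ if }h(z)\ge\delta.
\]
Let $y=(\eta,a,b)\in R$, and let $z\in Z$. If $h(z)<\delta$, then $x$ and $y$
have greater height than $z$, so neither is in $U(z)$. If $h(z)\ge\delta$, then
$y\in U(z)$ iff $z\in W$ and $\ell(z)<\eta$. Here $z\in W$ is equivalent to
$x\in U(z)$, which already implies $\ell(z)\le\ell(x)<\eta$. This proves
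\eqref{eq:same}.
\end{proof}

Now let $\prec$, $\xi$, $\eta$ and $B$ be as in (L3), and take $\sigma$ and $R$
from the Claim. Note that $|R|<\kappa$. If the sets $\{x\in X_\xi:x\prec y\}$,
$y\in R$, were all small, then some $x\in X_\xi$ of height at least $\sigma$
would lie in none of them. All points of $R$ would then precede $x$, which is
impossible as $x\in\overline R$. So (L3) holds.
\end{proof}

In the last proof ${}^\omega\kappa$ denotes the countable power of the discrete
space $\kappa$. It is completely metrizable, and the sets
$[u]=\{s\in{}^\omega\kappa:u\subs s\}$, for finite sequences $u$, form a base.
We write $\sup s$ for $\sup_n s(n)$.

\begin{proof}[Proof of Theorem \ref{tm:lc}]
Let $X$ be the union of the levels $X_\xi=\{\xi\}\times{}^\omega\kappa$,
$\xi\le\alpha$. From $\kappa^\omega=\kappa$ we get $|X|=\kappa$ and
$\cf(\kappa)>\omega$. So, listing $(\alpha+1)\times X$ in type $\kappa$ and
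choosing values one by one, we obtain an injection
$e:(\alpha+1)\times X\to\kappa$ such that $e(\xi,(\eta,t))>\sup t$ always holds.

Say that $y=(\eta,t)$ is the {\em $n$th child} of $x=(\xi,s)$ if
\[
\xi<\eta,\qquad t\rest n=s\rest n,\qquad s(n)=e(\xi,y).
\]
In this case $s(n)$ determines both $\xi$ and $y$. Also $\sup t<s(n)$, so
$t(n)\ne s(n)$ and $\sup t<\sup s$. By recursion on $\sup s$ we may therefore
define, for $x=(\xi,s)$ and all $m<\omega$,
\[
K_m(x)=\{x\}\cup\bigcup\{K_{n+1}(y):n\ge m,\ y\text{ is the $n$th child of }x\}.
\]
These sets decrease with $m$, and induction on $\sup s$ gives at once:
\begin{enumerate}[(a)]
\item $K_m(x)$ is a countable subset of $\{x\}\cup X_{>\xi}$;
\item the second coordinate of each point of $K_m(x)$ lies in $[s\rest m]$;
\item if $z\in K_m(x)$, then $K_k(z)\subs K_m(x)$ for some $k$.
\end{enumerate}
By (c), there is a topology on $X$ in which the sets $K_m(x)$, $m<\omega$, form
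a base of open neighborhoods at $x$. By (a), it is locally countable and
satisfies (L1). It is scattered, because in any non-empty subspace a point with
least $\sup s$ is isolated. Each $K_m(x)$ is compact, again by induction: for
$k\ge m$ it is the union of $K_k(x)$ and finitely many compact sets
$K_{n+1}(y)$.

Points with different second coordinates have disjoint neighborhoods by (b).
Consider $x=(\xi,s)$ and $x'=(\xi',s)$ with $\xi\ne\xi'$. By (b), the second
coordinate of a point of $K_0(x)\setm\{x\}$ differs from $s$, and it first does
so at an $n$ for which $x$ has an $n$th child. The same holds for $x'$. But $x$
and $x'$ cannot both have an $n$th child, since $e$ is injective. So
$K_0(x)\cap K_0(x')=\emptyset$. Thus $X$ is a $T_2$ space with a base of
compact open sets, and hence it is locally compact and 0-dimensional.

Call $\{\eta\}\times D$ large if $D$ is somewhere dense in ${}^\omega\kappa$.
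A set dense in $[u]$ has $\kappa$ points in every $[v]\subs[u]$, because it
meets each of the disjoint sets $[v^\frown i]$, $i<\kappa$. This gives (L2).

Let $\prec$, $\xi$, $\eta$ and $B=\{\eta\}\times D$ be as in (L3), with $D$
dense in $[u]$. The sets
\[
A_m=\{s\in[u]:K_m(\xi,s)\text{ contains no $\prec$-predecessor of }(\xi,s)\},
\quad m<\omega,
\]
cover $[u]$. By the Baire category theorem some $A_m$ is dense in some
$[v]\subs[u]$, and we may assume that $v$ has length $n\ge m$. Pick
$t\in D\cap[v]$, and put $y=(\eta,t)$ and $v'=v^\frown e(\xi,y)$. If
$s\in A_m\cap[v']$, then $y$ is the $n$th child of $(\xi,s)$. So
$y\in K_m(\xi,s)$, and therefore $(\xi,s)\prec y$. Since $A_m$ is dense in
$[v']$, this proves (L3).
\end{proof}

\end{document}
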